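\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}

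\begin{document}

\title[Loops of Homotopy Balls]{Pseudo-Isotopy and Diffeomorphisms of Exotic
4-Manifolds: Loops of Homotopy Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pseudo-isotopies by moving a homotopy 4-ball around a loop. If the
ball cannot be isotoped off itself, then under a hypothesis on the universal cover
the resulting diffeomorphism determines the loop, up to the center of the
fundamental group. The exotic 4-spheres recently announced by OpenAI supply such
balls. Granting that announcement, we obtain infinitely many exotically knotted
3-balls in a homotopy 4-sphere, exotic diffeomorphisms of infinite order on a
homotopy $S^1\times S^3$ and on an integral homology 4-sphere, and a closed
4-manifold whose pseudo-isotopy group contains a finitely presented group with
unsolvable word problem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

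\section{Introduction}

In 1970 Cerf proved that every pseudo-isotopy of a closed simply connected manifold
of dimension at least five can be deformed to an isotopy \cite{Ce}. For other
manifolds of high dimension the obstruction lies in an abelian group, described by
Hatcher, Wagoner and Igusa \cite{HW,Ig}. Ruberman showed that Cerf's theorem fails
in dimension four \cite{Ru}.

For the 4-manifolds with the least homology, progress is much more recent. Budney
and Gabai \cite{BG1} and Watanabe \cite{Wa} found nontrivial diffeomorphisms of
$S^1\times B^3$, and with them knotted 3-balls in $S^4$. The invariants of
\cite{BG1} turned out to detect topological knotting \cite{BG2}. Gabai, Gay and
Hartman constructed a $\BZ_2$ invariant of loops of 2-spheres in
$\#^kS^2\times S^2$ and announced that it detects an exotic diffeomorphism of $S^4$
\cite{GGH}. Kang, Park and Taniguchi then used a $\BZ_2$ invariant from
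Seiberg--Witten theory to find an exotic diffeomorphism of every homology 4-sphere
\cite{KPT}. Assuming the announcement \cite{O} of exotic 4-spheres, Sadykov realized
every finite group by exotic mapping classes of a homotopy 4-sphere \cite{Sa}. In a
different direction, certain closed aspherical 4-manifolds have exotic
diffeomorphisms of infinite order \cite{KLMM}.

The invariants in \cite{GGH,KPT,Sa} detect only finite groups. This paper gives a
construction which produces large infinite groups of exotic diffeomorphisms and
pseudo-isotopies, and which needs no second homology. Here are the precise
statements.

\begin{definition}
Let $X$ be a compact oriented smooth 4-manifold. Write $\Diff(X)$ for the group of
orientation preserving diffeomorphisms that are the identity near $\partial X$. Let
$\mE(X)\subset\pi_0\Diff(X)$ be the group of classes that are topologically isotopic
to the identity rel $\partial X$. Its nontrivial elements are called \emph{exotic}.
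Write $\mP(X)$ for the group of \emph{pseudo-isotopies}, i.e.\ diffeomorphisms of
$X\times I$ that are the identity near $X\times 0\cup\partial X\times I$.
Restriction to $X\times 1$ gives a homomorphism
$r:\pi_0\mP(X)\to\pi_0\Diff(X)$.
\end{definition}

\begin{definition}\label{D:anchored}
Let $\Sigma$ be an oriented smooth homotopy 4-sphere and $\Delta$ the complement in
$\Sigma$ of a standard open 4-ball. To \emph{implant} $\Sigma$ at a collection of
disjoint 4-balls in a 4-manifold is to replace each ball by a copy of $\Delta$. We
say that $\Sigma$ is \emph{anchored} if, whenever it is implanted at finitely many
balls of $S^4$, no copy of $\Delta$ can be moved off itself by a smooth ambient
isotopy of the resulting manifold.
\end{definition}

The standard sphere is not anchored. The next result is a criterion in terms of the
rational skein lasagna module $\mS(\Sigma)$ of Morrison, Walker and Wedrich
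\cite{MWW}.

\begin{proposition}\label{P:criterion}
If $\Sigma$ contains a closed framed oriented surface $F$ such that $[F]$ and
$[\emptyset]$ are linearly independent in $\mS(\Sigma)$, then $\Sigma$ is anchored.
\end{proposition}

\begin{definition}
A connected 4-manifold $M$ \emph{unwraps} if every compact subset of the interior
of its universal cover has a neighborhood that embeds smoothly in $S^4$.
\end{definition}

\begin{theorem}\label{T:main}
Let $\Sigma$ be anchored and let $M$ be a compact connected spin 4-manifold that
unwraps. Put $\pi=\pi_1(M)$ and $X=M\#^{n+1}\Sigma$, where $n\ge 1$. Then there is a
homomorphism
\[
\pi^n\rtimes S_n\longrightarrow \pi_0\mP(X)
\]
whose composition with $r$ is injective and has image in $\mE(X)$. If $\pi$ has
trivial center, then the same holds for $X=M\#^n\Sigma$.
\end{theorem}

Note that $X$ is homeomorphic to $M$. Theorem \ref{T:kernel} is a version without
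the spin hypothesis.

\begin{corollary}\label{C:closed}
Suppose that an anchored homotopy 4-sphere exists. In each of the following cases
there is a closed smooth 4-manifold $X$ as described, such that $G$ embeds in both
$\mE(X)$ and $\pi_0\mP(X)$.
\begin{enumerate}
\item[i)] $X$ is homeomorphic to $S^1\times S^3$ and $G=\BZ$.
\item[ii)] $X$ is homeomorphic to a given closed spin 4-manifold $M$ of nonpositive
sectional curvature, e.g.\ $T^4$, and $G=\pi_1(M)$.
\item[iii)] $X$ is an integral homology 4-sphere and $G$ is Higman's group, which
has elements of infinite order and no nontrivial finite quotient.
\item[iv)] $G$ is a finitely presented group with unsolvable word problem.
\end{enumerate}
\end{corollary}

In case iv) there are finitely many diffeomorphisms of $X$, each of them
topologically isotopic and smoothly pseudo-isotopic to the identity, such that no
algorithm decides which words in them are smoothly isotopic to the identity.

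Our second theorem takes place in a homotopy 4-sphere. It concerns the knotted
3-balls of \cite{BG1} and loops of spheres, the subject of \cite{GGH}.

\begin{theorem}\label{T:balls}
Let $\Sigma$ be anchored, let $Y=\Sigma\#\Sigma$ and let $U\subset Y$ be a smoothly
unknotted 2-sphere.
\begin{enumerate}
\item[i)] $U$ bounds smooth 3-balls $D_k$, $k\in\BZ$, that are all topologically
isotopic rel $U$, and no two of which are smoothly isotopic rel $U$. Moreover, if
$k\ne l$, then in no finite cyclic cover of $Y$ branched along $U$ is a lift of
$D_k$ smoothly isotopic rel boundary to a lift of $D_l$.
\item[ii)] $\pi_1(\Emb(S^2,Y),U)$ has an element of infinite order that is null
homotopic through locally flat embeddings.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{R:status}
i) The statements above are proved here in full, but their use depends on the
existence of an anchored sphere, which is not proved here. A pair $(\Sigma,F)$
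satisfying the hypothesis of Proposition \ref{P:criterion} is asserted in
\cite[Theorem 1.1(1)]{O}, with $F$ a pair of oppositely oriented parallel tori. We
take this formulation from \cite[\S4]{Sa}. The paper \cite{O} is a recent preprint
that we have not verified, so the existence statements in the abstract are
conditional on it.

ii) The results fall short of the most basic question, which is whether
$\pi_0\Diff(S^4)$ is infinite. They concern exotic smooth structures, and for a
simply connected manifold the construction gives only a finite group of mapping
classes.
\end{remarks}

Here is the example from which everything else derives.

\begin{example}\label{E:key}
Implant $\Sigma$ at two small balls in $S^1\times B^3$. Carry the first copy of
$\Delta$ once around the $S^1$ factor while holding the second one fixed, and let
$\phi$ be the resulting diffeomorphism. Topologically $\Delta$ is an ordinary ball,
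so this motion is a topological isotopy from the identity to $\phi$. The universal
cover contains two infinite rows of copies of $\Delta$, and a lift of $\phi$
advances one row by one step relative to the other. Every lift of $\phi$ therefore
moves some copy of $\Delta$ off itself. If $\phi$ were smoothly isotopic to the
identity, then one of its lifts would be too. The track of a copy of $\Delta$ under
that isotopy is compact, so it could be transplanted to a connected sum of finitely
many copies of $\Sigma$. This is impossible when $\Sigma$ is anchored.
\end{example}

Several of the ingredients are known. Sliding a connected summand along a loop is a
classical construction. Transporting a homotopy ball around the circle factor of
$S^1\times S^3$ is the idea that links diffeomorphisms of that manifold with the
Schoenflies problem in \cite{BG1,Ga}, where the ball is one that embeds in $S^4$.
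Gompf used topologically trivial summands to produce large diffeotopy groups of
exotic $\BR^4$'s \cite{Go}. The closest work is that of Sadykov \cite{Sa}, who
permutes the summands of $\#^n\Sigma$ and tells them apart by the connected sum
formula for $\mS$. Proposition \ref{P:criterion} is a variant of his argument, and
the case $M=S^4$ of Theorem \ref{T:main} is essentially his Theorem 2. What is added
here is the passage to infinite covers, the lift to pseudo-isotopies, the invariant
of 3-balls and the manifolds of \S\ref{S:examples}.

In \S\ref{S:prelim} we fix notation and prove Proposition \ref{P:criterion}. In
\S\ref{S:loops} we associate a diffeomorphism to a loop of balls, and in
\S\ref{S:pseudo} a pseudo-isotopy. In \S\ref{S:detect} we recover the loop from the
diffeomorphism and prove Theorem \ref{T:main}. Theorem \ref{T:balls} is proved in
\S\ref{S:balls} and Corollary \ref{C:closed} in \S\ref{S:examples}.

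\section{Preliminaries}\label{S:prelim}

Unless said otherwise, manifolds, embeddings and isotopies are smooth, 4-manifolds
are oriented and codimension-0 embeddings preserve orientation. We use Palais's disc
theorem and the isotopy extension theorem, including its form for families
\cite{Pa1,Pa2}. An ambient isotopy starts at the identity. On a noncompact manifold
it need not have compact support.

\begin{notation}\label{N:delta}
View $B^4$ as a hemisphere of $S^4$ and let $\frac12B^4$ be the concentric ball of
half the radius. Put
\[
A=B^4\setminus\inte(\tfrac12B^4),\qquad Q=S^4\setminus\inte(\tfrac12B^4).
\]
Thus $Q$ is a closed 4-ball containing the shell $A$. Fix an embedding
$q:Q\to\Sigma$ and set $\Delta=\Sigma\setminus q(S^4\setminus B^4)$. By means of
$q$, the shell $A$ is a boundary collar of both $B^4$ and $\Delta$. By the disc
theorem, the choice of $q$ does not affect $\Delta$ up to diffeomorphism rel $A$.

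Let $W$ be a 4-manifold and $e_\lambda:B^4\to\inte(W)$, $\lambda\in\Lambda$, a
locally finite family of disjoint embeddings. Remove each
$e_\lambda(\inte(\frac12B^4))$ and glue in a copy $\Delta_\lambda$ of $\Delta$, by
identifying its collar $A$ with $e_\lambda(A)$. This is the precise meaning of
implanting, and we denote the result by $W_\Sigma$. For $m$ balls in a connected $W$
it is $W\#^m\Sigma$.
\end{notation}

\begin{lemma}\label{L:top}
There is a homeomorphism $\Delta\to B^4$ that is the identity on $A$.
\end{lemma}

\begin{proof}
By Freedman's theorem \cite{Fr}, $\Sigma$ is homeomorphic to $S^4$. The sphere
$q(\partial Q)$ is bicollared, so by Brown's Schoenflies theorem \cite{Br} the
manifold $\Sigma\setminus q(\inte Q)$ is a topological ball. Extend the
identification of its boundary with $\partial(\frac12B^4)$ by coning.
\end{proof}

We use this one homeomorphism on every $\Delta_\lambda$, and the identity elsewhere,
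to define a homeomorphism $\kappa:W_\Sigma\to W$.

For a closed 4-manifold $Z$ let $\mS(Z)=\mS_0^2(Z;\emptyset;\BQ)$ be its skein
lasagna module \cite{MWW}. This is a rational vector space in which every closed
framed oriented surface $F\subset Z$, including the empty one, has a class $[F]$.
The class is unchanged by ambient isotopy of $F$. The only other property that we
need is the following.

\begin{theorem}[Manolescu--Neithalath {\cite[Corollary 7.3]{MN}}]\label{T:MN}
For closed connected 4-manifolds $Z_1$ and $Z_2$ there is an isomorphism
\[
\mS(Z_1)\otimes\mS(Z_2)\longrightarrow\mS(Z_1\#Z_2)
\]
that sends $[F_1]\otimes[F_2]$ to $[F_1\sqcup F_2]$ whenever each $F_i$ misses the
ball of $Z_i$ used to form the sum.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{P:criterion}]
We may assume that $F$ misses $q(Q)$, so that $F\subset\Delta$. By hypothesis
$[\emptyset]\ne0$ in $\mS(\Sigma)$. Theorem \ref{T:MN} then shows that
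$[\emptyset]\neq0$ in $\mS(\#^m\Sigma)$ for every $m\ge1$. Applied to
$\Sigma=S^4\#\Sigma$, it shows the same for $m=0$.

Let $Z$ be obtained by implanting $\Sigma$ at balls $e_1,\dots,e_m$ of $S^4$.
Suppose that a diffeomorphism $f$, isotopic to the identity, moves a copy of
$\Delta$ off itself, say $\Delta_1$. Write $Z=Z'\#\Sigma$, where $Z'$ is obtained by
implanting at $e_2,\dots,e_m$ only. Let $F_1$ be the copy of $F$ in $\Delta_1$. Then
$F'=f(F_1)$ lies in $Z'\setminus e_1(B^4)$, and $[F']=[F_1]$ in $\mS(Z)$. Hence
\[
[F']\otimes[\emptyset]=[\emptyset]\otimes[F]\quad\text{in}\quad
\mS(Z')\otimes\mS(\Sigma).
\]
Choose a linear function $\ell:\mS(\Sigma)\to\BQ$ with $\ell[\emptyset]=0$ and
$\ell[F]=1$. Applying $\id\otimes\ell$ gives $0=[\emptyset]$ in $\mS(Z')$, a
contradiction.
\end{proof}

Skein modules will not be used again.

\section{Loops of balls}\label{S:loops}

In \S\ref{S:loops}--\S\ref{S:detect}, $M$ is a compact connected 4-manifold with
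fundamental group $\pi$. We fix disjoint embeddings
$e_1,\dots,e_n:B^4\to\inte(M)$ and put $X=M_\Sigma=M\#^n\Sigma$. Let
\[
M_0=M\setminus\bigcup_i e_i(\inte(\tfrac12B^4)),
\]
which is a submanifold of both $M$ and $X$.

\begin{definition}
A \emph{motion} is a smooth path $h=(h_t)_{t\in I}$ in $\Diff(M)$ such that
$h_t=\id$ for $t\le1/3$, $h_t=h_1$ for $t\ge2/3$, and
$h_1\circ e_i=e_{\sigma(i)}$ for all $i$ and some $\sigma\in S_n$. Motions form a
group $\mG_n(M)$ under pointwise composition. Define $\Gamma_n(M)=\pi_0\mG_n(M)$.
\end{definition}

\begin{definition}\label{D:rho}
Let $\widetilde M$ be the universal cover of $M$ and $\Lambda$ the set of all lifts
of $e_1,\dots,e_n$ to $\widetilde M$. The deck group $\pi$ acts freely on $\Lambda$
with $n$ orbits, so the group $\Aut_\pi(\Lambda)$ of equivariant permutations is
isomorphic to $\pi^n\rtimes S_n$. A motion $h$ lifts to an ambient isotopy
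$\tilde h_t$ of $\widetilde M$ that commutes with $\pi$, and $\tilde h_1$ permutes
$\Lambda$. This defines a homomorphism
\[
\rho:\Gamma_n(M)\to\Aut_\pi(\Lambda).
\]
The center $Z(\pi)$, acting by deck transformations, is a subgroup of
$\Aut_\pi(\Lambda)$. It lies diagonally in $\pi^n$.
\end{definition}

\begin{lemma}\label{L:group}
Let $\hat\pi$ be the fundamental group of the oriented frame bundle $\Fr(M)$. Then
$\Gamma_n(M)\cong\hat\pi^n\rtimes S_n$, and $\rho$ is induced by the projection
$\hat\pi\to\pi$. In particular $\rho$ is onto, and its kernel is generated by the
full rotations of the individual balls. If $M$ is spin, then $\rho$ has a
homomorphic section.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of unordered $n$-tuples of disjoint embeddings
$B^4\to\inte(M)$. A motion gives the loop $t\mapsto\{h_te_1,\dots,h_te_n\}$ in
$\mathcal B$. By isotopy extension for families, this identifies $\Gamma_n(M)$ with
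$\pi_1(\mathcal B)$, where loops are composed in the same order as maps.

Taking derivatives at the centers is a weak equivalence from $\mathcal B$ to the
space of unordered $n$-tuples of frames at distinct interior points. The space of
ordered tuples is obtained from $\Fr(\inte M)^n$ by deleting finitely many closed
submanifolds of codimension 4, so its fundamental group is $\hat\pi^n$. For the same
reason the space of unordered $n$-tuples of distinct points of $\BR^4$ has
fundamental group $S_n$. Thus the loops that translate the frames within one
coordinate chart split the extension, and
$\pi_1(\mathcal B)\cong\hat\pi^n\rtimes S_n$. The map $\rho$ records the homotopy
classes of the paths followed by the centers, which gives its stated form.

A spin structure is a homomorphism $\hat\pi\to\BZ_2$ that is nontrivial on the
fundamental group of a fiber. Its kernel maps isomorphically to $\pi$, and this
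gives the section.
\end{proof}

\begin{definition}
Let $h$ be a motion with permutation $\sigma$. Its \emph{slide} $s(h)\in\Diff(X)$ is
equal to $h_1$ on $M_0$, and on each $\Delta_i$ it is the identity map
$\Delta_i\to\Delta_{\sigma(i)}$ between copies of $\Delta$. The two formulas agree
on the shells $e_i(A)$. The map $s:\mG_n(M)\to\Diff(X)$ is a continuous
homomorphism. We also write $s$ for the induced map
$\Gamma_n(M)\to\pi_0\Diff(X)$.
\end{definition}

\begin{lemma}\label{L:exotic}
For every motion $h$ we have $\kappa\, s(h)\,\kappa^{-1}=h_1$. Consequently
$s(\Gamma_n(M))\subset\mE(X)$.
\end{lemma}

\begin{proof}
The equality holds on $M_0$, where $\kappa$ is the identity. It holds on each ball
because the same homeomorphism $\Delta\to B^4$ was used for all of them. Therefore
$\kappa^{-1}h_t\kappa$ is a topological isotopy rel $\partial X$ from the identity
to $s(h)$.
\end{proof}

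\section{From loops of balls to pseudo-isotopies}\label{S:pseudo}

In this section we find a smooth copy of $M$ separating the two ends of
$X\times I$, and carry out the motion along it. Here $\Sigma$ can be any homotopy
4-sphere.

\begin{lemma}\label{L:midball}
There is an embedding $j:B^4\to\Delta\times(0,1)$ whose image separates
$\Delta\times0$ from $\Delta\times1$, such that $j(x)=(x,\frac12)$ for $x\in A$ and
$j(B^4)\cap(A\times I)=A\times\frac12$.
\end{lemma}

\begin{proof}
Every homotopy 4-sphere bounds a compact contractible smooth 5-manifold \cite{KM}.
Let $C$ be one for $\Sigma$. Its interior is contractible and simply connected at
infinity, so by Stallings's theorem \cite{St} it is diffeomorphic to $\BR^5$. A
sufficiently large round sphere in this $\BR^5$ lies in a collar of $\partial C$. We
obtain a submanifold $S\subset\Sigma\times(0,1)$ that is diffeomorphic to the
standard $S^4$ and separates the two ends.

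Let $p\in\Sigma$. Choose a neatly embedded arc from $(p,0)$ to $(p,1)$ that meets
$S$ transversely in one point. Since $\Sigma\times I$ is simply connected of
dimension 5, this arc is isotopic rel endpoints to $p\times I$. After an isotopy of
$S$ we may therefore assume that $S$ meets $p\times I$ transversely, and only at
$(p,\frac12)$. Over a neighborhood of $p$ the sphere $S$ is then the graph of a
function. After a further isotopy this function is constant on a small ball about
$p$, which by the disc theorem we may take to be $q(Q)$. So
\[
S\cap(q(Q)\times I)=q(Q)\times\tfrac12.
\]
Since $S$ is standard, the disc theorem extends the embedding $Q\to S$,
$x\mapsto(q(x),\frac12)$, to a diffeomorphism $S^4\to S$. Let $j$ be its restriction
to $B^4$.
\end{proof}

\begin{construction}\label{C:P}
Choose a vector field on $\Delta\times I$ that is transverse to $j(B^4)$ and is the
unit vertical field on a neighborhood of $A\times I$. Flowing backwards from
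$j(B^4)$ for a short time $\epsilon$ gives an embedding
$c_\Delta:B^4\times I\to\Delta\times(0,1)$ with $c_\Delta(x,1)=j(x)$. For $x\in A$
it is given by
\begin{equation}\label{E:collar}
(x,t)\longmapsto\big(x,\tfrac12-\epsilon(1-t)\big),
\end{equation}
and no other points are mapped into $A\times I$. Define an embedding
$c:M\times I\to X\times(0,1)$ by the formula \eqref{E:collar} on $M_0\times I$, and
by a copy of $c_\Delta$ on each $e_i(B^4)\times I$. For every motion $h$,
\begin{equation}\label{E:equiv}
(s(h)\times\id)\circ c=c\circ(h_1\times\id).
\end{equation}

The complement of $c(M\times I)$ has a lower component, which contains $X\times0$
and is adjacent to $c(M\times0)$, and an upper component, which contains
$X\times1$ and is adjacent to $c(M\times 1)$. By \eqref{E:equiv}, both are preserved
by $s(h)\times\id$. Define $P(h):X\times I\to X\times I$ to be
\[
\begin{cases}
\id&\text{on the lower component},\\
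c(x,t)\mapsto c(h_t(x),t)&\text{on }c(M\times I),\\
s(h)\times\id&\text{on the upper component}.
\end{cases}
\]
\end{construction}

\begin{proposition}\label{P:lift}
Construction \ref{C:P} induces a homomorphism $P:\Gamma_n(M)\to\pi_0\mP(X)$ with
$r\circ P=s$.
\end{proposition}

\begin{proof}
The middle formula is the identity for $t\le1/3$. By \eqref{E:equiv} it agrees with
$s(h)\times\id$ for $t\ge2/3$. Hence $P(h)$ is a diffeomorphism. It is the identity
near $X\times0\cup\partial X\times I$ and restricts to $s(h)$ on $X\times1$. Each of
the three formulas is continuous and multiplicative in $h$.
\end{proof}

\section{Recovering the loop}\label{S:detect}

From now on $\Sigma$ is anchored. We first extend the defining property to certain
infinite families of balls.

\begin{lemma}[Anchoring Lemma]\label{L:anchor}
Let $W$ be a connected 4-manifold without boundary in which every compact set has a
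neighborhood that embeds in $S^4$. Implant $\Sigma$ at a locally finite family of
disjoint balls of $W$. Then no ambient isotopy of $W_\Sigma$ moves a copy of
$\Delta$ off itself.
\end{lemma}

\begin{proof}
Suppose that $f_t$ is an ambient isotopy with
$f_1(\Delta_\lambda)\cap\Delta_\lambda=\emptyset$. The track
$T=\bigcup_tf_t(\Delta_\lambda)$ is compact and connected. So $\kappa(T)$ meets
finitely many of the balls, say $B_1,\dots,B_m$, and
$\kappa(T)\cup B_1\cup\dots\cup B_m$ is compact, connected and disjoint from the
other balls. It has a connected open neighborhood $O$ that misses the other balls
and embeds in $S^4$. Composing with a reflection if necessary, we may assume that
the embedding preserves orientation.

Let $O_\Sigma$ and $Z$ be obtained from $O$ and $S^4$ by implanting $\Sigma$ at
$B_1,\dots,B_m$. Then $O_\Sigma=\kappa^{-1}(O)$ is an open subset of $W_\Sigma$
containing $T$, and it is also an open subset of $Z$. Thus $f_t|\Delta_\lambda$ is a
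path of embeddings of the compact manifold $\Delta_\lambda$ in $Z$, starting at the
inclusion. It extends to an ambient isotopy of $Z$ that moves $\Delta_\lambda$ off
itself. This contradicts Definition \ref{D:anchored}.
\end{proof}

\begin{theorem}\label{T:kernel}
Suppose that $M$ unwraps and let $h$ be a motion. If $s(h)$ is smoothly isotopic to
the identity, even by an isotopy that moves $\partial X$, then
$\rho(h)\in Z(\pi)$.
\end{theorem}

\begin{proof}
Implant $\Sigma$ in $\widetilde M$ at all the balls of $\Lambda$. The result
$\widetilde X$ is a connected regular cover of $X$ with deck group $\pi$. Just as
$h_1$ induces $s(h)$, the map $\tilde h_1$ induces a diffeomorphism $\tilde s$ of
$\widetilde X$. It covers $s(h)$, commutes with $\pi$ and satisfies
\[
\tilde s(\Delta_\lambda)=\Delta_{\rho(h)\lambda}\qquad(\lambda\in\Lambda).
\]

An isotopy from the identity to $s(h)$ lifts to an ambient isotopy $f_t$ of
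$\widetilde X$. By uniqueness of lifts each $f_t$ commutes with $\pi$. Both $f_1$
and $\tilde s$ cover $s(h)$, so $z=f_1\tilde s^{-1}$ is a deck transformation. It
commutes with $\pi$, so $z\in Z(\pi)$. Now
\[
f_1(\Delta_\lambda)=\Delta_{z\rho(h)\lambda},
\]
and distinct copies of $\Delta$ are disjoint. Lemma \ref{L:anchor}, applied to
$W=\inte(\widetilde M)$, shows that $z\rho(h)\lambda=\lambda$ for every $\lambda$.
Therefore $\rho(h)=z^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Use $n+1$ balls. Let $G\cong\pi^n\rtimes S_n$ be the subgroup of
$\Aut_\pi(\Lambda)$ that fixes every lift of $e_{n+1}$. Since $M$ is spin, Lemma
\ref{L:group} gives a homomorphism $\iota:G\to\Gamma_{n+1}(M)$ with
$\rho\,\iota=\id_G$. The required homomorphism is $P\iota$. Indeed
$rP\iota=s\iota$ by Proposition \ref{P:lift}, and this has image in $\mE(X)$ by
Lemma \ref{L:exotic}. By Theorem \ref{T:kernel} its kernel lies in $G\cap Z(\pi)$,
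which is trivial because $\pi$ acts freely on $\Lambda$.

If $Z(\pi)=1$, argue in the same way with $n$ balls and $G=\Aut_\pi(\Lambda)$.
\end{proof}

\section{Knotted 3-balls and loops of spheres}\label{S:balls}

In this section we prove Theorem \ref{T:balls}. The invariant of a 3-ball records
which copies of $\Delta$ can be isotoped to a given side of its lift to the infinite
cyclic cover.

Any two unknotted 2-spheres in $Y$ are ambiently isotopic, so we may use the
following model. Let $U$ be the standard 2-sphere in $S^4$. Write
$S^4\setminus U=(\BR/\BZ)\times\BR^3$, so that the closure of each
$\theta\times\BR^3$ is a smooth 3-ball with boundary $U$. Let $D_0$ be this ball for
$\theta=0$. Put $M=(\BR/\BZ)\times B^3$ and choose disjoint balls $e_1,e_2$ in
$\inte(M)\setminus D_0$. Implanting $\Sigma$ at these balls turns $S^4$ into $Y$.

The universal cover $\widetilde Y$ of $Y\setminus U$ is obtained from
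$\BR\times\BR^3$ by implanting $\Sigma$ at the lifts of $e_1$ and $e_2$. Lemma
\ref{L:anchor} applies to it. Label by $(i,a)$ the lift of $e_i$ that lies in
$(a,a+1)\times\BR^3$, so that $\Lambda=\{1,2\}\times\BZ$.

\begin{construction}\label{C:phi}
By Lemma \ref{L:group} there is a motion $h\in\mG_2(M)$ with
\[
\rho(h)(1,a)=(1,a+1),\qquad\rho(h)(2,a)=(2,a).
\]
Extending by the identity, view $h$ also as a motion in $S^4$. Its permutation is
trivial, so by Lemma \ref{L:group} its class in $\Gamma_2(S^4)$ is a product of
rotations of the two balls. These rotations can be performed in $M$ and lie in the
kernel of $\rho$. After composing with them we may assume that
\emph{$h$ is trivial in $\Gamma_2(S^4)$}.

Let $\phi=s(h)\in\Diff(Y)$. It is the identity near $U$. Define
$D_k=\phi^k(D_0)$. Let $\tilde\phi$ be the lift of $\phi$ to $\widetilde Y$ that is
induced by $\tilde h_1$, so that
$\tilde\phi(\Delta_\lambda)=\Delta_{\rho(h)\lambda}$.
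\end{construction}

\begin{definition}
For an open set $\Omega\subset\widetilde Y$, let $L(\Omega)$ be the set of
$\lambda\in\Lambda$ such that some ambient isotopy of $\widetilde Y$ moves
$\Delta_\lambda$ into $\Omega$. For $m,k\in\BZ$ put
\[
L_{m,k}=\{(1,a)\mid a<m+k\}\cup\{(2,a)\mid a<m\}.
\]
\end{definition}

\begin{lemma}\label{L:sides}
\emph{i)} $L(\Omega)$ is unchanged by ambient isotopy of $\Omega$.

\emph{ii)} Each lift of $\inte(D_k)$ separates $\widetilde Y$ into two components.
For some $m\in\BZ$, the values of $L$ on them are $L_{m,k}$ and
$\Lambda\setminus L_{m,k}$.
\end{lemma}

\begin{proof}
Part i) holds because the diffeomorphisms isotopic to the identity form a group.
This group is normalized by $\tilde\phi$, which permutes the $\Delta_\lambda$
according to $\rho(h)$. It follows that
\begin{equation}\label{E:shift}
L(\tilde\phi(\Omega))=\rho(h)\,L(\Omega).
\end{equation}

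The lifts of $\inte(D_0)$ are the hyperplanes $m\times\BR^3$, $m\in\BZ$. Let
$\Omega$ be either side of one of them. If $\Delta_\lambda\subset\Omega$, then
$\lambda\in L(\Omega)$. Otherwise $\Delta_\lambda\cap\Omega=\emptyset$, and
$\lambda\notin L(\Omega)$ by Lemma \ref{L:anchor}. This proves ii) for $k=0$. The
lifts of $\inte(D_k)$ are the images of these hyperplanes under $\tilde\phi^k$, so
the general case follows from \eqref{E:shift}.
\end{proof}

\begin{proposition}\label{P:distinct}
For $d\ge1$ let $Y_d$ be the $d$-fold cyclic cover of $Y$ branched along $U$.
Suppose that an ambient isotopy of $Y_d$, preserving the branch sphere at all times,
takes a lift of $D_k$ to a lift of $D_l$. Then $k=l$.
\end{proposition}

\begin{proof}
The complement of the branch sphere in $Y_d$ is covered by $\widetilde Y$. So the
isotopy lifts to an ambient isotopy of $\widetilde Y$ that takes a lift of
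$\inte(D_k)$ to a lift of $\inte(D_l)$, and takes the two sides of the first to the
two sides of the second. By Lemma \ref{L:sides} there are $m,m'$ such that $L_{m,k}$
equals either $L_{m',l}$ or its complement. The second coordinate is bounded above
on $L_{m,k}$ and is not bounded above on the complement of $L_{m',l}$. Hence
$L_{m,k}=L_{m',l}$. The elements $(2,a)$ give $m=m'$, and the elements $(1,a)$ then
give $k=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:balls}]
i) By Lemma \ref{L:exotic}, $\kappa^{-1}h_t^k\kappa$ is a topological ambient
isotopy of $Y$ that is fixed near $U$ and takes $D_0$ to $D_k$. A smooth isotopy of
3-balls rel boundary extends to an ambient isotopy that fixes their boundary, so the
remaining assertions follow from Proposition \ref{P:distinct}.

ii) Let $u:S^2\to Y$ parametrize $U$. By Construction \ref{C:phi} there is a path of
motions $H^\tau\in\mG_2(S^4)$, $\tau\in I$, from the constant motion $H^0$ to
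$H^1=h$. The slides $g_\tau=s(H^\tau)$ form a path in $\Diff(Y)$ from the identity
to $\phi$. Since $\phi\circ u=u$, the formula $\alpha_\tau=g_\tau\circ u$ defines a
loop in $\Emb(S^2,Y)$.

Let $\Diff(Y,U)$ be the group of diffeomorphisms that fix $U$ pointwise. It is the
fiber of the fibration $\Diff(Y)\to\Emb(S^2,Y)$, $g\mapsto g\circ u$. The connecting
homomorphism to $\pi_0\Diff(Y,U)$ sends $[\alpha]^k$ to $[\phi^k]$. If this is
trivial, then an ambient isotopy fixing $U$ takes $D_0$ to $D_k$, and $k=0$ by
Proposition \ref{P:distinct}. So $[\alpha]$ has infinite order.

Finally, consider the family of locally flat embeddings
\[
\kappa^{-1}\circ H^\tau_t\circ\kappa\circ u,\qquad(t,\tau)\in I\times I.
\]
For $t=1$ it equals $\alpha_\tau$, by Lemma \ref{L:exotic}. For $t=0$ and for
$\tau=0$ it equals $u$. It also equals $u$ for $\tau=1$, because each $h_t$ is
supported in $M$. This is the required null homotopy.
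\end{proof}

\section{Closed manifolds that unwrap}\label{S:examples}

To prove Corollary \ref{C:closed} we need closed 4-manifolds that unwrap and have
complicated fundamental groups. We obtain them as boundaries of 5-dimensional
handlebodies. In this section the 2-cells of a complex are attached along edge
loops.

\begin{definition}
An edge of a finite 2-complex is \emph{free} if the attaching loops of the 2-cells,
taken together, traverse it exactly once. A finite connected 2-complex $K$ is
\emph{reducible} if every finite subcomplex of its universal cover that contains a
2-cell has a free edge.
\end{definition}

This is a well known form of diagrammatic reducibility, due to Corson. Every
connected finite graph is reducible.

\begin{lemma}\label{L:thicken}
If $K$ is reducible, then there is a closed spin 4-manifold $M$ that unwraps and has
$\pi_1(M)\cong\pi_1(K)$. If $K$ is acyclic, then $M$ is an integral homology sphere.
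\end{lemma}

\begin{proof}
Build an oriented 5-dimensional handlebody $N$ with one $i$-handle for each $i$-cell
of $K$, in which the attaching circles run over the 1-handles exactly as the edge
loops of $K$ prescribe. Frame the 2-handles so that a spin structure on the union of
the 0- and 1-handles extends over $N$. Let $M=\partial N$, which is spin. Since $N$
is obtained from $M\times I$ by attaching handles of index at least 3, $M$ is
connected and $\pi_1(M)\cong\pi_1(N)\cong\pi_1(K)$. If $K$ is acyclic, then $M$ is a
homology sphere by Lefschetz duality.

The universal cover $\widetilde N$ has a handle decomposition modeled on
$\widetilde K$, and $\widetilde M=\partial\widetilde N$. For a finite connected
subcomplex $J\subset\widetilde K$ let $N_J$ be the union of the corresponding
handles. If $J$ has a 2-cell, then it has a free edge. The corresponding 1-handle is
crossed once by one 2-handle of $N_J$ and by no other, so these two handles cancel.
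What remains is $N_{J'}$ for a smaller connected subcomplex $J'$. By induction $N_J$
is a connected orientable handlebody with only 0- and 1-handles. Hence
$\partial N_J\cong\#^g(S^1\times S^3)$ for some $g\ge0$. The universal cover of this
manifold is an open subset of $S^4$, namely the domain of discontinuity of a
Schottky group.

Any compact subset of $\widetilde M$ lies in the interior of a compact connected
codimension-0 submanifold $C_1$. Since $\pi_1(C_1)$ is finitely generated and
$\widetilde M$ is simply connected, there is a larger such submanifold $C_2$ for
which $\pi_1(C_1)\to\pi_1(C_2)$ is trivial. Take $J$ so large that $N_J$ contains
every handle that meets $C_2$. Then $C_2\subset\partial N_J$, so the inclusion
$C_1\to\partial N_J$ is trivial on $\pi_1$. It therefore lifts to an embedding of
$C_1$ in the universal cover of $\partial N_J$, and so in $S^4$.
\end{proof}

\begin{lemma}[Combination Lemma]\label{L:combine}
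Let $K$ be a finite 2-complex whose components are reducible, and let $v,w$ be
vertices. Let $a_1,\dots,a_m$ be edge loops at $v$ that freely generate a subgroup
of $\pi_1(K,v)$. Let $b_1,\dots,b_m$ be edge loops at $w$ that freely generate a
subgroup of $\pi_1(K,w)$. Form $K'$ by adding an edge $t$ from $v$ to $w$, and a
2-cell along $a_i\,t\,b_i^{-1}t^{-1}$ for each $i$. If $K'$ is connected, then it is
reducible.
\end{lemma}

\begin{proof}
The group $G=\pi_1(K',v)$ is an HNN extension or an amalgamated product, so the
fundamental group of each component of $K$ injects into it. Hence the preimage of
$K$ in $\widetilde{K'}$ is a disjoint union of universal covers of components of
$K$.

Let $J\subset\widetilde{K'}$ be a finite subcomplex containing a 2-cell. If $J$
contains no lift of a new 2-cell, then its intersection with one of these universal
covers contains a 2-cell. That intersection has a free edge, which is also free in
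$J$.

Otherwise, consider the graph whose vertices are the lifts of $t$ and whose edges
are the lifts of the new 2-cells, each cell joining the two lifts of $t$ in its
boundary. Index the lifts of $t$ by $G$. The edges then correspond to the pairs
$(g,i)$, and $(g,i)$ joins $g$ to $ga_i$. This graph is a forest, because the $a_i$
freely generate a subgroup of $G$. The new 2-cells in $J$ span a finite subforest
with at least one edge, which has a vertex of valence one. Since no old 2-cell
traverses $t$, this vertex is a free edge of $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:closed}]
By Theorem \ref{T:main} with $n=1$, it suffices in each case to find a closed spin
4-manifold $M$ of the stated type that unwraps and has $\pi_1(M)\cong G$. Then
$X=M\#^2\Sigma$ is homeomorphic to $M$ and has the required property.

i) The universal cover of $S^1\times S^3$ is $\BR^4\setminus0$.

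ii) By the Cartan--Hadamard theorem the universal cover of $M$ is diffeomorphic to
$\BR^4$.

iii) Let $K_1$ be the presentation complex of
\[
\langle a,b,c\mid b^{-1}ab=a^2,\ c^{-1}bc=b^2\rangle.
\]
It is obtained from a circle by two HNN extensions along infinite cyclic subgroups,
so it is reducible by Lemma \ref{L:combine}. By Britton's lemma $a$ and $c$ freely
generate a subgroup. Let $K_2$ be a second copy of $K_1$, with generators
$a',b',c'$. Apply Lemma \ref{L:combine} to $K_1\sqcup K_2$ with the lists $(a,c)$
and $(c',a')$. We obtain a reducible complex $K$ with fundamental group
\[
\langle a,b,c,d\mid b^{-1}ab=a^2,\ c^{-1}bc=b^2,\ d^{-1}cd=c^2,\
a^{-1}da=d^2\rangle,
\]
where $d=b'$. This is Higman's group \cite{Hi}. It is perfect, so $H_1(K)=0$. Also
$\chi(K)=2-7+6=1$, so the free abelian group $H_2(K)$ is zero. Thus $K$ is acyclic,
and Lemma \ref{L:thicken} gives a homology sphere $M$.

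iv) Collins and Miller \cite{CM} showed that there is a finitely presented group
with unsolvable word problem that is obtained from a finitely generated free group
by finitely many successive HNN extensions, all of whose associated subgroups are
finitely generated and free. By Lemma \ref{L:combine} it is the fundamental group of
a reducible complex, and Lemma \ref{L:thicken} gives $M$.
\end{proof}

\begin{thebibliography}{KLMM}

\bibitem[Br]{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem},
Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem[BG1]{BG1} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$},
arXiv:1912.09029.

\bibitem[BG2]{BG2} R. Budney and D. Gabai, \emph{On the automorphism groups of
hyperbolic manifolds}, Int. Math. Res. Not. (2025).

\bibitem[Ce]{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions
diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math.
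IH\'ES \textbf{39} (1970), 5--173.

\bibitem[CM]{CM} D. J. Collins and C. F. Miller III, \emph{The word problem in
groups of cohomological dimension 2}, Groups St Andrews 1997 in Bath, I, London
Math. Soc. Lecture Note Ser. \textbf{260} (1999), 211--218.

\bibitem[Fr]{Fr} M. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Ga]{Ga} D. Gabai, \emph{3-spheres in the 4-sphere and other
pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGH]{GGH} D. Gabai, D. Gay and D. Hartman, \emph{Pseudo-isotopy and
diffeomorphisms of the 4-sphere I: loops of spheres}, arXiv:2505.12088.

\bibitem[Go]{Go} R. Gompf, \emph{Group actions, corks and exotic smoothings of
$\BR^4$}, Invent. Math. \textbf{214} (2018), 1131--1168.

\bibitem[HW]{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact
manifolds}, Ast\'erisque \textbf{6} (1973).

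\bibitem[Hi]{Hi} G. Higman, \emph{A finitely generated infinite simple group},
J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem[Ig]{Ig} K. Igusa, \emph{What happens to Hatcher and Wagoner's formula for
$\pi_0C(M)$ when the first Postnikov invariant of $M$ is nontrivial?}, Lecture Notes
in Math. \textbf{1046} (1984), 104--172.

\bibitem[KPT]{KPT} S. Kang, J. Park and M. Taniguchi, \emph{Exotic diffeomorphisms
and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I},
Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[KLMM]{KLMM} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz,
\emph{Exotic diffeomorphisms on closed aspherical 4-manifolds}, arXiv:2610.21083.

\bibitem[MN]{MN} C. Manolescu and I. Neithalath, \emph{Skein lasagna modules for
2-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022), 37--76.

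\bibitem[MWW]{MWW} S. Morrison, K. Walker and P. Wedrich, \emph{Invariants of
4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022),
3367--3420.

\bibitem[O]{O} OpenAI, \emph{Exotic four-spheres detected by Khovanov homology},
preprint, December 4, 2026, github.com/openai/math.

\bibitem[Pa1]{Pa1} R. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math.
Soc. \textbf{11} (1960), 274--277.

\bibitem[Pa2]{Pa2} R. Palais, \emph{Local triviality of the restriction map for
embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

\bibitem[Ru]{Ru} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension
4}, Math. Res. Lett. \textbf{5} (1998), 743--758.

\bibitem[Sa]{Sa} R. Sadykov, \emph{Exotic diffeomorphisms of arbitrary finite order
on homotopy 4-spheres}, arXiv:2612.20233.

\bibitem[St]{St} J. Stallings, \emph{The piecewise-linear structure of Euclidean
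space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem[Wa]{Wa} T. Watanabe, \emph{Theta-graph and diffeomorphisms of some
4-manifolds}, arXiv:2005.09545.

\end{thebibliography}

\end{document}
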